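\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=.75in,bottom=.75in,left=1in,right=1in]{geometry}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[subsection]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{rmk}[defn]{Remark}
\newtheorem{ex}[defn]{Example}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ind}{ind}

\title{Reachable Modules and Double Dimer Configurations\\ in Grassmannian Cluster Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
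\maketitle

\begin{abstract}
The cluster variables of the Grassmannian $\Gr(k,n)$ are conjecturally in bijection with the indecomposable rigid modules of the Jensen--King--Su category. We prove this reachability conjecture, for all $k$ and $n$, for every module of rank at most three, and for modules of arbitrary rank whose weight has at most $k$ entries greater than one. The latter class contains all multilinear weights. The proof regards a module as a closed chain of lattices and shortens the chain one step at a time. As an application, we list the quadratic cluster variables of every Grassmannian, and we show that a double dimer partition function for $\Gr(k,2k)$ is a cluster variable exactly when its pairing of the nodes is tripartite.
\end{abstract}

\section{Introduction}

A combinatorial model for cluster variables usually begins with a list of the variables to be modeled. In finite type, the list is the set of positive roots, or equivalently of indecomposable quiver representations. For instance, Musiker and Wright \cite{MW} attach to each positive root of type $D_n$ a family of mixed dimer configurations, subject to a connectivity rule on nodes of three colors, whose generating function is the $F$-polynomial. Outside of finite type, the list is itself a problem. A cluster variable is whatever appears after some sequence of mutations, and no bound on the length of that sequence is given.

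\medskip

The coordinate ring of the Grassmannian $\Gr(k,n)$ is a basic example \cite{Scott}. Its cluster variables of degree one are the Pl\"ucker coordinates, which are governed by dimers on plabic graphs \cite{MS}. The last section of \cite{MW} proposes to understand those of degree two and three through double and triple dimers, and this was taken up for $k=3$ in \cite{EMW}. For general $k$, one first has to know which quadratic and cubic polynomials are cluster variables.

\medskip

Representation theory offers a conjectural answer in every degree. Jensen, King and Su \cite{JKS}, building on Geiss, Leclerc and Schr\"oer \cite{GLS08}, match the cluster variables of degree $r$ with the indecomposable modules of rank $r$ over a certain algebra that are \emph{reachable} by mutation. Every reachable module $M$ is \emph{rigid}, meaning that $\Ext^1(M,M)=0$, and rigidity can be checked by linear algebra. The \textbf{reachability conjecture} asserts that every rigid module is reachable. It goes back to \cite{GLS06,BIRS}, and it is the additive counterpart of the conjecture of Hernandez and Leclerc that real simple modules are cluster monomials \cite{HL}.

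\medskip

Reachability holds for cluster categories of acyclic quivers \cite{BMRRT} and of tubular type \cite{BKL}. This covers the Grassmannians of finite type together with $\Gr(3,9)$ and $\Gr(4,8)$. Sakamoto recently proved the monoidal conjecture in acyclic type \cite{Sa}. On the other hand, reachability fails for some $2$-Calabi--Yau categories \cite{Pl}, so it is not a formal property. For general Grassmannians, the closest earlier work that we know of concerns modules of rank two \cite{BBG,BBGL,LY}.

\medskip

Our main result, Theorem \ref{thm:main}, proves the conjecture for all $k$ and $n$ under a hypothesis on the weight of the module alone. It applies to
\begin{itemize}
\item every rigid module of rank at most three, and
\item every rigid module, of any rank, whose weight has at most $k$ entries greater than one.
\end{itemize}
So the cluster variables of degree at most three, and the multilinear cluster variables of every degree, correspond exactly to the indecomposable rigid modules. In degree two we make the answer explicit. The resulting condition on double dimer configurations is again a condition on nodes of three colors: the tripartite pairings of Kenyon--Wilson \cite{KW} and Jenne \cite{Je} are the only ones that give cluster variables. We do not settle the conjecture for all weights.

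\medskip

Several ingredients of the proof come from elsewhere. Viewing a chain of lattices as a polygon in an affine building follows \cite{FKK}. Our moves on such chains are the extremal crystal operators of \cite{KS}, and induction along these operators was used by Lapid and M\'inguez \cite{LM} to study real simple representations. We also use the compatibility of Bongartz completion with mutation \cite{CGY,CWZ}. What we add is, first, that a move of multiplicity one preserves reachability in both directions, and second, a monotonicity argument showing that such a move can always be found.

\medskip

Section \ref{sec:background} reviews the category of \cite{JKS}. Section \ref{sec:model} describes the moves and states the main theorem, which is proved in Section \ref{sec:proof}. Section \ref{sec:dimers} treats quadratic cluster variables and double dimers, and Section \ref{sec:future} discusses what remains open.

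\section{Background}\label{sec:background}

\subsection{The Grassmannian Cluster Category}

Fix $2\le k\le n-2$, and put $\OO=\cc[[t]]$ and $K=\cc((t))$. Take the cycle with vertex set $\zz/n$ and arrows $x\colon i-1\to i$ and $y\colon i\to i-1$. Let $B$ be its completed path algebra modulo the relations $xy=yx$ and $x^{n-k}=y^k$. The center of $B$ is $\OO$, with $t=xy$. Let $\C$ be the category of $B$-modules that are free of finite rank over $\OO$. Compared with \cite{JKS} we have interchanged $x$ and $y$, which amounts to reversing the cycle.

After $t$ is inverted, the arrows become isomorphisms. Hence an object $M$ of $\C$ is the same as a \textbf{chain} of $\OO$-lattices $(L_i)_{i\in\zz}$ in some $K^r$ with
\[
tL_i\subseteq L_{i-1}\subseteq L_i,\qquad L_{i+n}=t^{-k}L_i .
\]
Here $x$ acts by inclusion and $y$ by multiplication by $t$. A morphism is a $K$-linear map that sends each lattice into the lattice with the same index.

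\begin{defn}
The \textbf{rank} of $M$ is $r$. The inclusion $L_{i-1}\subseteq L_i$ is \textbf{step} $i$ of $M$, and its \textbf{type} is $a_i=\dim_\cc L_i/L_{i-1}$. A step is \textbf{trivial} if its type is $0$ or $r$. The \textbf{weight} of $M$ is $(a_1,\dots,a_n)$. It satisfies $0\le a_i\le r$ and $\sum a_i=kr$.
\end{defn}

For each $k$-subset $I\subset\zz/n$ there is a unique module $M_I$ of rank one with $a_i=1$ exactly for $i\in I$. Two $k$-subsets $I,J$ are \textbf{noncrossing} if a chord of the circle separates $I\setminus J$ from $J\setminus I$. We write $\Delta_I$ for the Pl\"ucker coordinates of a $k\times n$ matrix with columns $v_1,\dots,v_n$, and $\cc[\Gr(k,n)]$ for the ring that they generate.

\begin{thm}[\cite{JKS,OPS}]\label{thm:JKS}\leavevmode
\begin{enumerate}
\item The category $\C$ is Frobenius. Its indecomposable projective-injective objects are the $M_I$ with $I$ a cyclic interval. Its stable category is Hom-finite and $2$-Calabi--Yau, so $\dim\Ext^1(M,N)=\dim\Ext^1(N,M)$.
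\item We have $\Ext^1(M_I,M_J)=0$ if and only if $I$ and $J$ are noncrossing. Each maximal noncrossing collection gives a cluster-tilting object, and these objects lie in one mutation class.
\end{enumerate}
\end{thm}

\begin{defn}
A module is \textbf{reachable} if it lies in $\add T$ for a cluster-tilting object $T$ in this mutation class.
\end{defn}

In particular, a rigid direct sum of modules of rank one is reachable. Projective summands affect neither rigidity nor reachability.

\begin{thm}[\cite{JKS}]\label{thm:char}
There is a cluster character $M\mapsto\Psi_M\in\cc[\Gr(k,n)]$ with $\Psi_{M_I}=\Delta_I$. The polynomial $\Psi_M$ has degree $r$ in the Pl\"ucker coordinates and degree $a_i$ in $v_i$. The character is compatible with mutation, and it is a bijection from reachable modules to cluster monomials. Under it, the indecomposable ones go to the cluster variables, frozen ones included.
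\end{thm}

\subsection{Cluster-Tilting Objects}\label{sec:ct}

Consider a Hom-finite $2$-Calabi--Yau triangulated category with a cluster-tilting object $R$ having $N$ nonisomorphic indecomposable summands. Each object $Y$ fits in a triangle $R_1\to R_0\to Y\to R_1[1]$ with $R_0,R_1\in\add R$. Its \textbf{index} is $\ind Y=[R_0]-[R_1]\in K_0(\add R)\cong\zz^N$. We use the following facts.
\begin{enumerate}
\item[(T1)] The nonisomorphic indecomposable summands of a rigid object have linearly independent indices \cite{DK}.
\item[(T2)] A rigid object is cluster-tilting if and only if it has $N$ nonisomorphic indecomposable summands \cite{ZZ,AIR}.
\item[(T3)] Two basic cluster-tilting objects with $N-1$ summands in common are isomorphic or differ by one mutation \cite{IY}.
\item[(T4)] If $U\to Z\to Y\to U[1]$ is a triangle with $U\in\add R$, then $\ind Z=\ind U+\ind Y$ \cite[Proposition 2.2]{Pa}.
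\end{enumerate}

\section{Moves on Chains of Lattices}\label{sec:model}

\subsection{Corners}

We refer to the position of $L_j$, between steps $j$ and $j+1$, as \textbf{corner} $j$. If the other lattices are held fixed, then $L_j$ can be any lattice between
\[
L_j^-=L_{j-1}+tL_{j+1}\qquad\text{and}\qquad L_j^+=L_{j+1}\cap t^{-1}L_{j-1}.
\]

\begin{defn}
Given a corner $j$ of $M$, let $M^-$ and $M^+$ be the modules obtained by replacing $L_j$, together with its periodic translates, by $L_j^-$ and by $L_j^+$. The \textbf{multiplicities} of the corner are
\[
m^-=\dim L_j/L_j^-,\qquad m^+=\dim L_j^+/L_j .
\]
\end{defn}

Thus $M^-\subseteq M\subseteq M^+$. The modules $M^\pm$ do not depend on $L_j$, so $(M^+)^-=M^-$ and $(M^-)^+=M^+$. Multiplication by $t$ gives an isomorphism $L_{j+1}/L_j^+\cong L_j^-/L_{j-1}$. Consequently,
\begin{equation}\label{eq:swap}
\text{the weights of $M^-$ and $M^+$ differ by interchanging the entries $j$ and $j+1$.}
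\end{equation}

\subsection{Main Theorem}

\begin{thm}\label{thm:main}
Let $M\in\C$ be a rigid module of rank $r$ and weight $(a_1,\dots,a_n)$. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] at most $k$ of the $a_i$ are greater than $1$;
\item[(b)] at most $n-k$ of the $a_i$ are less than $r-1$;
\item[(c)] at most two of the $a_i$ satisfy $1<a_i<r-1$.
\end{enumerate}
Then $M$ is reachable.
\end{thm}

Condition (c) is automatic when $r\le3$. Condition (a) holds for multilinear weights, that is, when all $a_i\le1$. More generally, it holds whenever $\Psi_M$, restricted to matrices whose first $k$ columns form the identity, has degree at most one in each remaining column. Combining Theorems \ref{thm:main} and \ref{thm:char} gives the following.

\begin{cor}
For all $k$ and $n$, the character $\Psi$ is a bijection from the indecomposable rigid modules of rank at most three to the cluster variables of degree at most three. In every degree, it is a bijection from the indecomposable rigid modules of multilinear weight to the multilinear cluster variables.
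\end{cor}

Cluster monomials have positive Laurent expansions \cite{LS} and belong to the dual canonical basis \cite{KKKO}. Hence we also obtain the following, whose second assertion is a case of the open orbit conjecture of \cite{GLS11}.

\begin{cor}
If $M$ is as in Theorem \ref{thm:main}, then $\Psi_M$ has nonnegative Laurent coefficients in every cluster, and it lies in the dual canonical basis.
\end{cor}

Before the proof, we carry out its basic move in the smallest interesting case.

\begin{ex}\label{ex:36}
Take $k=3$, $n=6$ and $r=2$. Let $e_1,e_2$ be the standard basis of $K^2$, and put $e_3=e_1+e_2$. Define $M$ by
\[
L_{2i}=t^{-i}\OO^2,\qquad L_{2i-1}=L_{2i-2}+t^{-i}\OO e_i\qquad(i=1,2,3).
\]
Every step has type $1$. At corner $5$ we have $L_5^-=L_4$ and $L_5^+=L_6$, so $m^-=m^+=1$. The module $M^-$ has weight $(1,1,1,1,0,2)$, with two fewer nontrivial steps than $M$. It splits along $e_1$ and $e_2$ as $M_{146}\oplus M_{236}$, which is reachable. Its endomorphisms act on $L_5^+/L_5^-$ by the diagonal matrices, and the line spanned by $e_3$ generates this plane. Proposition \ref{prop:criterion} will show that $M$ is therefore rigid, and Proposition \ref{prop:corner} that it is reachable.
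\end{ex}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Extensions of Reachable Modules}

Our first statement is a form of the compatibility of Bongartz completion with mutation \cite{CGY,CWZ}. We include a proof. Work in a category as in Section \ref{sec:ct}, and let $U$ be rigid. For an object $Y$, choose a triangle
\begin{equation}\label{eq:pi}
U_Y\longrightarrow\pi Y\longrightarrow Y\overset{f}{\longrightarrow}U_Y[1]
\end{equation}
in which $f$ is a left $\add U[1]$-approximation. Up to summands in $\add U$, the object $\pi Y$ is independent of the choice and is additive in $Y$.

\begin{prop}\label{prop:projection}\leavevmode
\begin{enumerate}
\item If $Y$ is rigid, then $U\oplus\pi Y$ is rigid.
\item Suppose that $U\in\add R$ and $Y\in\add T$, where the cluster-tilting objects $R$ and $T$ are mutation equivalent. Then $\pi Y$ lies in $\add W$ for a cluster-tilting object $W$ obtained from $R$ by mutations that never remove a summand of $U$.
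\end{enumerate}
\end{prop}

\begin{proof}
Apply $\Hom(-,U[1])$ to \eqref{eq:pi}. Since $f$ is an approximation and $U$ is rigid, we get $\Hom(\pi Y,U[1])=0$. The Calabi--Yau property then gives $\Hom(U,\pi Y[1])=0$.

As $Y$ is rigid, every map $Y\to\pi Y[1]$ factors through $U_Y[1]$, and hence through $f$. So the first map in the exact sequence
\[
\Hom(U_Y[1],\pi Y[1])\to\Hom(Y,\pi Y[1])\to\Hom(\pi Y,\pi Y[1])\to\Hom(U_Y,\pi Y[1])=0
\]
is onto, and $\pi Y$ is rigid. This proves (1).

For (2), let $R=T_0,T_1,\dots,T_\ell=T$ be a sequence of mutations, and let $W_i$ be the basic object with the same summands as $U\oplus\pi T_i$. It is rigid by (1), and $W_0=R$. By (T4), $\ind\pi Y'$ and $\ind Y'$ agree modulo the indices of the summands of $U$, for every $Y'$. By (T1), the indices of the summands of $W_i$ therefore span a space of dimension $N$, so $W_i$ is cluster-tilting by (T2). The same reasoning, applied to the $N-1$ summands shared by $T_i$ and $T_{i+1}$, shows that $W_i$ and $W_{i+1}$ share at least $N-1$ summands. By (T3), they are equal or differ by a mutation. Every $W_i$ contains the summands of $U$, so we may take $W=W_\ell$.
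\end{proof}

\begin{cor}\label{cor:ext}
Let $0\to A\to Z\to A'\to0$ be exact in $\C$, and suppose that $\Ext^1(Z,A)=0$ or $\Ext^1(A',Z)=0$. If $A$ and $A'$ are both rigid, then so is $Z$. If they are both reachable, then so is $Z$.
\end{cor}

\begin{proof}
If $\Ext^1(Z,A)=0$, then the connecting map $A'\to A[1]$ in the stable category is a left $\add A[1]$-approximation. Apply Proposition \ref{prop:projection} with $U=A$ and $Y=A'$. In the other case, apply it in the opposite category, which has the same cluster-tilting objects and the same mutations.
\end{proof}

\subsection{Moving a Corner}

Fix a corner $j$, and let $S$ be the simple $B$-module at vertex $j$. It does not belong to $\C$, and we compute $\Hom$ and $\Ext^1$ among all $B$-modules. For $M\in\C$, there are natural isomorphisms
\begin{equation}\label{eq:S}
\Hom(M,S)\cong(L_j/L_j^-)^*,\qquad \Ext^1(S,M)\cong L_j^+/L_j .
\end{equation}
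The first holds because $L_j^-$ is the sum of the images of the two arrows into $j$. For the second, $t$ kills $S$ and is invertible on $K\otimes_\OO M$. Hence $\Ext^1(S,M)\cong\Hom(S,(K\otimes_\OO M)/M)$, and the latter is $L_j^+/L_j$.

We need four modules of rank one:
\[
\begin{aligned}
P&=M_{[j-k+1,\,j]}, &\qquad X'&=M_{[j-k+1,\,j-1]\cup\{j+1\}},\\
J&=M_{[j+1,\,j+k]}, & X&=M_{\{j\}\cup[j+2,\,j+k]} .
\end{aligned}
\]
The modules $P$ and $J$ are projective-injective in $\C$, while $X'=P^-$ and $X=J^+$ are reachable. There are exact sequences
\[
0\to X'\to P\to S\to0,\qquad 0\to J\to X\to S\to0 .
\]
By these sequences, $\Ext^1(M,X')$ is a quotient of $\Hom(M,S)$, and $\Ext^1(X,M)$ is a quotient of $\Ext^1(S,M)$. So \eqref{eq:S} gives
\begin{equation}\label{eq:vanish}
\Ext^1(M^-,X')=0,\qquad \Ext^1(X,M^+)=0 .
\end{equation}

\begin{lemma}\label{lem:seq}
Let $N\subseteq N'$ be modules in $\C$ with $N'/N\cong S^m$. There are exact sequences in $\C$
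\begin{align}
&0\to (X')^m\to N\oplus P^m\to N'\to0,\label{eq:seq1}\\
&0\to N\to N'\oplus J^m\to X^m\to0 .\label{eq:seq2}
\end{align}
\end{lemma}

\begin{proof}
Lift $P^m\to S^m$ to a map $P^m\to N'$. Together with the inclusion of $N$, it gives a surjection with kernel $(X')^m$. This is \eqref{eq:seq1}.

For \eqref{eq:seq2}, let $Z$ be the fiber product of $N'$ and $X^m$ over $S^m$. There are exact sequences $0\to N\to Z\to X^m\to0$ and $0\to J^m\to Z\to N'\to0$. The second splits because $J$ is injective in $\C$.
\end{proof}

\begin{prop}\label{prop:corner}
Let $M$ be rigid, and fix a corner.
\begin{enumerate}
\item The modules $M^-$ and $M^+$ are rigid. They are reachable if $M$ is.
\item The module $M^-$ is reachable if and only if $M^+$ is.
\item If $m^-=1$ and $M^-$ is reachable, or if $m^+=1$ and $M^+$ is reachable, then $M$ is reachable.
\end{enumerate}
\end{prop}

\begin{proof}
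For (1), take \eqref{eq:seq1} for the pair $M^-\subseteq M$ and \eqref{eq:seq2} for the pair $M\subseteq M^+$. By \eqref{eq:vanish}, Corollary \ref{cor:ext} applies to both sequences. Part (2) follows from (1), since $(M^-)^+=M^+$ and $(M^+)^-=M^-$.

For (3), suppose first that $m^-=1$. The sequence $0\to M^-\to M\to S\to0$ gives an exact sequence
\[
\Hom(M,M)\to\Hom(M,S)\to\Ext^1(M,M^-)\to\Ext^1(M,M)=0 .
\]
By \eqref{eq:S}, the space $\Hom(M,S)$ is a line, and it is spanned by the image of the identity. Therefore
\begin{equation}\label{eq:key}
\Ext^1(M,M^-)=0 .
\end{equation}
Now Corollary \ref{cor:ext} applies to the sequence $0\to M^-\to M\oplus J\to X\to0$ of \eqref{eq:seq2}. It shows that $M$ is reachable if $M^-$ is.

Suppose next that $m^+=1$. The sequence $0\to M\to M^+\to S\to0$ does not split, since $M^+$ is torsion-free. Its class therefore spans the line $\Ext^1(S,M)$, and the exact sequence
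\[
\Hom(M,M)\to\Ext^1(S,M)\to\Ext^1(M^+,M)\to\Ext^1(M,M)=0
\]
gives $\Ext^1(M^+,M)=0$. Apply Corollary \ref{cor:ext} to the sequence $0\to X'\to M\oplus P\to M^+\to0$ of \eqref{eq:seq1}.
\end{proof}

The same computation tells us which of these moves can be undone without losing rigidity.

\begin{prop}\label{prop:criterion}
Suppose that $m^-=1$. Then $M$ is rigid if and only if $M^-$ is rigid and the line $L_j/L_j^-$ generates $E=L_j^+/L_j^-$ as an $\End(M^-)$-module.
\end{prop}

\begin{proof}
Let $e$ span the line. By \eqref{eq:S}, we have $\Ext^1(S,M^-)=E$, and we may take $e$ to be the class of $0\to M^-\to M\to S\to0$. Thus there is an exact sequence
\[
\End(M^-)\xrightarrow{\ \varphi\mapsto\varphi(e)\ }E\to\Ext^1(M,M^-)\to\Ext^1(M^-,M^-).
\]
If $M$ is rigid, then so is $M^-$, and the first map is onto by \eqref{eq:key}.

Conversely, suppose that $M^-$ is rigid and that the first map is onto. Then $\Ext^1(M,M^-)=0$, and so $\Ext^1(M^-,M)=0$. In the exact sequence
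\[
\Hom(M^-,M)\to\Ext^1(S,M)\to\Ext^1(M,M)\to\Ext^1(M^-,M),
\]
the first map is onto $\Ext^1(S,M)=E/\cc e$. Hence $M$ is rigid.
\end{proof}

\subsection{Passing and Absorbing}

Suppose that step $j$ has type $b$ with $0<b<r$, and that step $j+1$ has type $a\in\{0,1,r-1,r\}$. At corner $j$ we have
\[
m^+\le\dim L_{j+1}/L_j=a,\qquad m^-\le\dim L_j/tL_{j+1}=r-a .
\]
So at least one of the following four cases occurs.
\begin{enumerate}
\item[(P$^+$)] We have $a\in\{0,1\}$ and $M=M^+$. We replace $M$ by $M^-$.
\item[(P$^-$)] We have $a\in\{r-1,r\}$ and $M=M^-$. We replace $M$ by $M^+$.
\item[(A$^+$)] We have $a=1$ and $m^+=1$, so that $L_j^+=L_{j+1}$. We replace $M$ by $M^+$.
\item[(A$^-$)] We have $a=r-1$ and $m^-=1$, so that $L_j^-=tL_{j+1}$. We replace $M$ by $M^-$.
\end{enumerate}
When $r=2$ and $a=1$, we use only (P$^+$) and (A$^+$).

\begin{defn}
In the first two cases, the types $(b,a)$ become $(a,b)$ by \eqref{eq:swap}. We say that the step of type $b$ \textbf{passes} the next step, and we regard it as having moved to position $j+1$. In the last two cases, the types become $(b+1,0)$ and $(b-1,r)$ respectively, and we say that it \textbf{absorbs} the next step.
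\end{defn}

By Proposition \ref{prop:corner}, if $M$ is rigid, then in all four cases the new module is rigid, and it is reachable if and only if $M$ is. Absorbing lowers the number of nontrivial steps. The next lemma will show that passing cannot go on for long.

For a subspace $V\subset K^r$ of dimension $c$, put
\[
g_i=\dim_\cc\,(L_i\cap V)/(L_{i-1}\cap V).
\]
These numbers are periodic in $i$, and the definition of a chain gives
\begin{equation}\label{eq:g}
0\le g_i\le\min(a_i,c),\qquad g_1+\dots+g_n=kc .
\end{equation}

\begin{lemma}\label{lem:sweep}
Suppose that step $j$, of type $b$, passes the steps $j+1,\dots,j+\ell$ one after another, where $\ell<n$. Then there is a subspace $V$ of dimension $c=r-b$ for which the numbers $g_i$ of the original chain satisfy $g_j=0$ and, for $j<i\le j+\ell$,
\[
g_i=\begin{cases}0&\text{if }a_i\in\{0,1\},\\ a_i-b&\text{if }a_i\in\{r-1,r\}.\end{cases}
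\]
\end{lemma}

\begin{proof}
Let $F\subset F'$ be lattices with $tF'\subset F$ and $\dim F'/F=b$. Call a subspace $V$ of dimension $r-b$ \emph{adapted} to this pair if $F\cap V=F'\cap V$. Write a bar for images in $K^r/V$, a space of dimension $b$. Counting dimensions shows that $V$ is adapted if and only if $\bar F=t\bar F'$.

Choose a basis $e_1,\dots,e_r$ of $L_j$ such that $te_1,\dots,te_b,e_{b+1},\dots,e_r$ is a basis of $L_{j-1}$. The span $V$ of $e_{b+1},\dots,e_r$ is adapted to step $j$, so $g_j=0$. We claim that $V$ stays adapted to the moving step.

Just before it passes step $i$, the moving step is a pair $F\subset F'$ with $F'=L_{i-1}$. Just afterwards, it is a pair $G\subset G'$ with $G'=L_i$. Here $L_{i-1}$ and $L_i$ are lattices of the original chain. Assume that $V$ is adapted to $F\subset F'$.

In case (P$^+$), we have $F'=G'\cap t^{-1}F$ and $G=F+tG'$. Let $u\in G'\cap V$. Then $tu\in F'\cap V=F\cap V$, so $u\in G'\cap t^{-1}F=F'$. Hence
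\[
G'\cap V=F'\cap V=F\cap V\subseteq G\cap V .
\]
Thus $g_i=0$, and $V$ is adapted to $G\subset G'$.

In case (P$^-$), we have $F'=F+tG'$ and $G=G'\cap t^{-1}F$. Then $\bar F'=t\bar F'+t\bar G'=t\bar G'$. It follows that $\dim\bar G'/\bar F'=b$, so $g_i=a_i-b$. Moreover,
\[
t\bar G'\subseteq\bar G\subseteq t^{-1}\bar F=\bar F'=t\bar G',
\]
so $V$ is again adapted to $G\subset G'$.
\end{proof}

\subsection{The Induction}

We now prove Theorem \ref{thm:main}.

\begin{proof}
Interchanging $x$ and $y$ identifies $\C$ with the category for $\Gr(n-k,n)$. This reverses the cycle, replaces each $a_i$ by $r-a_i$, and preserves reachability. It turns (b) into (a), so we only treat (a) and (c).

We induct on the number of nontrivial steps. If there are at most two, then the lattices $L_i$ fall into at most two homothety classes. By elementary divisors, they are all diagonal in one basis of $K^r$. So $M$ is a rigid direct sum of modules of rank one, and it is reachable. Assume from now on that there are at least three nontrivial steps.

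\medskip
\textbf{Active steps.} Call a step \emph{heavy} if its type $a$ satisfies $1<a<r$ in case (a), or $1<a<r-1$ in case (c). If there are heavy steps, declare exactly those to be \emph{active}. Otherwise, declare a single nontrivial step to be active. Then every active step is nontrivial. Every inactive step has type $0$, $1$ or $r$ in case (a), and type $0$, $1$, $r-1$ or $r$ in case (c).

Passing only permutes the weight, so it preserves our hypothesis. We check that the hypothesis also survives when an active step absorbs an inactive one. In case (c), the number of heavy steps either does not increase or goes from zero to one. In case (a), let $f$ be the number of steps of type $r$. If the absorbing step is heavy, then the number of entries greater than $1$ does not change. Otherwise there are no heavy steps, and that number goes from $f$ to $f+1$. Here $f<k$, because $\sum a_i=kr$ and some step is nontrivial.

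By the inductive hypothesis, it therefore suffices to produce one absorption of an inactive step by an active step, possibly after some passing. Suppose that this is impossible. Then an active step followed by an inactive one can always pass it.

\medskip
\textbf{Gathering the active steps.} Keep one active step in place, and let each of the others pass inactive steps for as long as it can. When this stops, the $s$ active steps occupy consecutive positions $j-s+1,\dots,j$. Rename the resulting module $M$. Its step $j$, of type $b$ say, then passes all $n-s$ inactive steps in succession. Let $V$ be the subspace of dimension $c=r-b>0$ provided by Lemma \ref{lem:sweep}.

\medskip
\textbf{Case (a).} We have $g_j=0$, and $g_i=0$ for the inactive steps of type $0$ or $1$. For the $f$ steps of type $r$ and the $s-1$ remaining active steps, $g_i\le c$. So \eqref{eq:g} gives $k\le f+s-1$. If the active steps are heavy, this contradicts the hypothesis $f+s\le k$. If they are not, then $s=1$, and it contradicts $f<k$.

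\medskip
\textbf{Case (c).} Put $\delta_i=rg_i-ca_i$. By \eqref{eq:g}, the $\delta_i$ sum to zero over one period. For an inactive step, Lemma \ref{lem:sweep} gives
\[
\delta_i=\begin{cases}0&\text{if }a_i\in\{0,r\},\\ -c&\text{if }a_i=1,\\ -b&\text{if }a_i=r-1 .\end{cases}
\]
Since $s\le2$ and there are at least three nontrivial steps, some inactive step has $\delta_i<0$. Next, $\delta_j=-cb$. Finally, if there is a second active step, of type $a$, then its value of $\delta_i$ is at most
\[
r\min(a,c)-ca=\min\bigl(ab,\;c(r-a)\bigr)\le cb .
\]
The last inequality holds because either $a\le c$ or $r-a\le b$. The sum of the $\delta_i$ is therefore negative, which is a contradiction.
\end{proof}

\section{Quadratic Cluster Variables and Double Dimers}\label{sec:dimers}

\subsection{Modules of Rank Two}

The homothety classes of lattices in $K^2$ are the vertices of the Bruhat--Tits tree. The neighbors of the class of $L$ correspond to the lines in $L/tL$. A module $M$ of rank two determines a closed walk in this tree, which crosses an edge at each step of type $1$ and pauses at each trivial step. Let $\T(M)$ be the finite subtree traced out by the walk.

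\begin{defn}
An arc of a noncrossing perfect matching of $2c$ points on a circle is \textbf{short} if it joins two adjacent points. The matching is \textbf{tripartite} if it has exactly three short arcs.
\end{defn}

A tripartite matching consists of three bundles of parallel arcs, of sizes $p,q,u\ge1$ with $p+q+u=c$. Equivalently, the points split into three intervals, or colors, and each pair of colors is joined by one bundle. Marking one of the short arcs shows that there are $\frac{2c}{3}\binom{c-1}{2}$ tripartite matchings.

The description of rigid modules below overlaps with \cite{BBG,BBGL,LY}. Theorem \ref{thm:main} turns it into a complete list of cluster variables.

\begin{thm}\label{thm:rank2}
A module $M$ of rank two is rigid if and only if its walk crosses each edge of $\T(M)$ exactly twice and $\T(M)$ has at most three leaves. The cluster variables of degree two are in bijection with pairs consisting of a weight in $\{0,1,2\}^n$ with sum $2k$ and a tripartite matching of its entries equal to $1$. Their number is
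\[
\sum_{c=3}^{\min(k,n-k)}\frac{2c}{3}\binom{c-1}{2}\binom{n}{2c}\binom{n-2c}{k-c}.
\]
\end{thm}

\begin{proof}
We prove the first statement by induction on the length of the walk. A constant walk gives a rigid module $M_I\oplus M_I$. Any other closed walk in a tree backtracks somewhere, say along $v\to w\to v$. Passing a trivial step only moves a pause, and it preserves rigidity in both directions by Proposition \ref{prop:corner}. So we may assume that the backtracking happens at steps $j$ and $j+1$.

Then $L_{j+1}=t^{-1}L_{j-1}$, so $m^-=1$ and $E=L_{j+1}/L_{j-1}$ is a plane. The walk of $M^-$ is that of $M$ with the detour to $w$ deleted. Write $\T=\T(M)$ and $\T^-=\T(M^-)$. By Proposition \ref{prop:criterion} and induction, we may assume that $M^-$ is rigid, so that $\T^-$ has at most three leaves. The same proposition says that $M$ is rigid exactly when some $\varphi\in\End(M^-)$ fails to preserve the lattice $w$. Note that $\End(M^-)$ consists of the linear maps preserving every vertex of $\T^-$. There are three cases.

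\medskip
\textbf{Case 1: $w\in\T^-$.} The edge $vw$ is crossed at least four times. Every $\varphi$ preserves $w$, so $M$ is not rigid.

\medskip
\textbf{Case 2: $w\notin\T^-$ and $\T$ has four leaves.} Then $\T^-$ has three leaves, and $v$ has at least two neighbors in $\T^-$. Let $\varphi\in\End(M^-)$. At the branch vertex of $\T^-$, it preserves three distinct lines of the residue plane, so it acts there as a scalar $\lambda$. The characteristic polynomial of $\varphi$ is the same for every lattice, so $\varphi-\lambda$ is nilpotent on $E$. It preserves two distinct lines of $E$, and hence is zero on $E$. Thus $\varphi$ preserves $w$, and $M$ is not rigid.

\medskip
\textbf{Case 3: $w\notin\T^-$ and $\T$ has at most three leaves.} We choose a bi-infinite path $\Lambda$. If $\T$ has three leaves, let $\Lambda$ pass through the two leaves other than $w$. If $\T$ is a path, let $\Lambda$ meet $\T$ only in the end opposite to $w$. Let $d$ be the distance from $v$ to $\Lambda$. Then $\T^-$ lies within distance $d$ of $\Lambda$, while $w$ is at distance $d+1$.

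The path $\Lambda$ consists of the lattices that are diagonal for some decomposition $K^2=Ke_1\oplus Ke_2$. Let $\rho$ be the projection onto $Ke_2$. After rescaling $e_1$ and $e_2$, a vertex at distance $d'$ from $\Lambda$ is represented by $\OO(e_1+e_2)+t^{d'}\OO e_2$. So $t^d\rho$ preserves it exactly when $d'\le d$. Thus $t^d\rho$ lies in $\End(M^-)$ and does not preserve $w$, and $M$ is rigid.

\medskip
This proves the first statement. If $\T(M)$ has fewer than three leaves, then it lies in some $\Lambda$, and $M$ decomposes. If it has three, then every endomorphism acts as a scalar at the branch vertex, so $M$ is indecomposable. In that case, joining the two steps that cross each edge gives a tripartite matching, and every tripartite matching arises in this way. Since $\mathrm{GL}_2(K)$ acts transitively on triples of distinct ends of the tree, the weight and the matching determine $M$ up to isomorphism. Now apply Theorems \ref{thm:main} and \ref{thm:char}. A weight with $2c$ entries equal to $1$ has $k-c$ entries equal to $2$, which gives the count.
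\end{proof}

For example, the formula gives $2$, $14$ and $56$ for $\Gr(3,6)$, $\Gr(3,7)$ and $\Gr(3,8)$, and it gives $120$ for $\Gr(4,8)$.

\subsection{Double Dimer Partition Functions}

We now take $n=2k$ and the weight $(1,\dots,1)$. Let $G$ be an edge-weighted planar bipartite graph in a disk, with boundary vertices $1,\dots,2k$ called \textbf{nodes}, whose boundary measurement is a point of the cone over $\Gr(k,2k)$. Consider the multisets $D$ of edges that cover each interior vertex twice and each node once. Such a $D$ consists of doubled edges, cycles, and paths, and the paths form a noncrossing matching of the nodes. For a noncrossing matching $\tau$, put
\[
F_\tau=\sum_{D\text{ with matching }\tau}2^{\#\{\text{cycles of }D\}}\,\mathrm{wt}(D),
\]
where $\mathrm{wt}(D)$ is the product of the edge weights, taken with multiplicity.

\begin{thm}[\cite{Lam}]\label{thm:Lam}
Each $F_\tau$ is a polynomial in the Pl\"ucker coordinates of the boundary measurement, independent of $G$. These polynomials form a basis of the part of $\cc[\Gr(k,2k)]$ of weight $(1,\dots,1)$. Moreover, $\Delta_I\Delta_{I^c}=\sum F_\tau$, where the sum is over the $\tau$ whose arcs all join $I$ to $I^c$.
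\end{thm}

This basis is the dual canonical basis of that weight space; see \cite{Fr} and the references there.

\begin{thm}\label{thm:dimer}
The partition function $F_\tau$ is a cluster variable if and only if $\tau$ is tripartite. In that case it equals $\Psi_M$, where $M$ is the module attached to $\tau$ by Theorem \ref{thm:rank2}.
\end{thm}

\begin{proof}
By Theorem \ref{thm:rank2}, the cluster variables of weight $(1,\dots,1)$ are the $\Psi_M$ for tripartite $\tau$. So it is enough to fix such a $\tau$ and prove that $\Psi_M=F_\tau$. Write $\Psi_M=\sum_\sigma c_\sigma F_\sigma$, and let $j$ be an index such that $\{j,j+1\}$ is not an arc of $\tau$.

We first show that $\Psi_M$ is antisymmetric in $v_j$ and $v_{j+1}$. Rotating the labels, we may take $j=k$. The walk does not backtrack at this corner, so $M=M^-$, and $\Ext^1(M,X')=0$ by \eqref{eq:vanish}. Consider the rectangles seed \cite[Section 6.7]{FWZ}, whose labels are $[1,k]$ and
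\[
I_{a,b}=[1,k-a]\cup[k-a+b+1,k+b],\qquad 1\le a,b\le k .
\]
We have $X'=M_{I_{1,1}}$, and $I_{1,1}$ is the only mutable vertex adjacent to the frozen vertex $[1,k]$. Apply Proposition \ref{prop:projection} with $U=X'$ and $Y=\pi Y=M$. It shows that $\Psi_M$ is obtained from this seed without mutating at $I_{1,1}$. Hence $\Psi_M$ is a rational function of the $\Delta_{I_{a,b}}$ alone. Each $I_{a,b}$ that contains $k$ also contains $k+1$, so $\Psi_M$ is invariant under $v_k\mapsto v_k+zv_{k+1}$ for all $z\in\cc$. Being multilinear, it is antisymmetric in these two columns.

Next, write $\Psi_M$ as a linear combination of products $\Delta_I\Delta_{I^c}$, and antisymmetrize in $v_j$ and $v_{j+1}$. If $j\in I$ and $j+1\notin I$, then the Pl\"ucker relation that exchanges $j+1$ with the elements of $I$ expresses the antisymmetrized product through products having $j$ and $j+1$ in the same factor. So $\Psi_M$ is a combination of products of the latter kind. By Theorem \ref{thm:Lam}, $c_\sigma=0$ whenever $\{j,j+1\}$ is an arc of $\sigma$.

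Thus, if $c_\sigma\ne0$, then every short arc of $\sigma$ is a short arc of $\tau$. If the bundles of $\tau$ have sizes $p,q,u$, then its consecutive short arcs are $p+q$, $q+u$ and $u+p$ positions apart, and these numbers are less than $k$. A noncrossing matching has at least two short arcs, and if it has only two, they are $k$ positions apart. So $\sigma$ has the same three short arcs as $\tau$. Their positions determine the bundle sizes, and hence $\sigma=\tau$.

We conclude that $\Psi_M=c_\tau F_\tau$. Both $\Psi_M$ and $F_\tau$ lie in the dual canonical basis \cite{KKKO,Fr}, so $c_\tau=1$.
\end{proof}

\begin{ex}
The module of Example \ref{ex:36} has the matching $\tau=\{12,34,56\}$. By Theorem \ref{thm:Lam}, $\Delta_{145}\Delta_{236}=F_\tau+F_{\{16,25,34\}}$ and $\Delta_{123}\Delta_{456}=F_{\{16,25,34\}}$. Therefore
\[
\Psi_M=F_\tau=\Delta_{145}\Delta_{236}-\Delta_{123}\Delta_{456}.
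\]
In $\Gr(4,8)$, the matching $\{12,34,56,78\}$ has four short arcs, so its partition function is not a cluster variable.
\end{ex}

\section{Future Directions}\label{sec:future}

The main question is whether the hypothesis on the weight in Theorem \ref{thm:main} can be removed. At a corner with $m^-=m$, the proof of \eqref{eq:key} identifies $\Ext^1(M,M^-)$ with the cokernel of a map from $\End(M)$ to the $m\times m$ matrices. For $m\ge2$, this cokernel need not vanish, and our argument stops. The first case that it leaves open is in rank four, at a corner between two steps of type $2$ with $m^-=m^+=2$. We do not know whether the conjecture holds there.

\medskip

It would also be interesting to make the cubic case as explicit as the quadratic one. Theorem \ref{thm:main} reduces this to classifying rigid closed walks in the affine building of $\mathrm{PGL}_3$, and Proposition \ref{prop:criterion} tests rigidity one corner at a time. One would like to express the outcome as a connectivity rule for triple dimer configurations, extending Theorem \ref{thm:dimer} and the formulas of \cite{EMW}.

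\end{document}
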